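\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\MDol}{{\mathrm M_{\rm Dol}}}
\newcommand{\MdR}{{\mathrm M_{\rm dR}}}
\newcommand{\MHod}{{\mathrm M_{\rm Hod}}}
\newcommand{\MB}{{\mathrm M_{\rm B}}}

\begin{document}

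\title{Non-abelian Hodge theory and o-minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-abelian Hodge correspondence of a smooth projective family is $\R_{\rm an,exp}$-definable on the relative nilpotent cone, and more generally on every definable set on which the Higgs field is bounded in a hyperbolic sense. This bound is necessary and sufficient for the associated pencils of flat connections to have definable parallel transport. In particular, the complex variations of Hodge structure of given rank on all fibers of the family form one definable set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y\to X$ be a smooth projective morphism of complex algebraic varieties with connected fibers. Let $\MDol$, $\MdR$ and $\MHod$ be Simpson's relative moduli spaces of Higgs bundles, flat bundles and $\lambda$-connections of rank $r$, see~\cite{Sim94} and~\cite[Sec.~4]{Sim97}. They are algebraic, hence definable, where `definable' always refers to the o-minimal structure $\R_{\rm an,exp}$~\cite{vdDM94}. Over a simply connected open set $U\subset X$ the relative Betti space $\MB$ is the product of $U$ and the character variety $\MB(Y_x)$ of a fiber. A finite covering of $X$ by definable such $U$ makes $\MB$ a definable space.

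A point of $\MDol$ is a polystable Higgs bundle $(E,\theta)$ with vanishing rational Chern classes on a fiber $Y_x$. It carries a harmonic metric $h$, and the connections
\begin{equation}\label{eq:pencil}
\nabla_\lambda=\nabla_h+\lambda^{-1}\theta+\lambda\theta^*,\qquad \lambda\in\C^\times,
\end{equation}
are flat and do not depend on the choice of $h$~\cite{Sim92}. The corresponding $\lambda$-connections and monodromy representations give maps
\[
\mathrm{hod}\colon \MDol\times\C\to\MHod,\qquad \mathrm{mon}\colon\MDol\times\C^\times\to\MB .
\]
For $\lambda=1$ these are the homeomorphisms $\MDol\to\MdR$ and $\MDol\to \MB$ of non-abelian Hodge theory.

A {\it test family} is a smooth projective family $\cC\to S$ of connected curves of genus $\ge2$ over an algebraic variety, with compatible morphisms $\cC\to Y$ and $S\to X$. We call a set of Higgs bundles on fibers of $Y\to X$ {\it bounded} if for each test family the eigenvalues of $\theta(v)$ are uniformly bounded, where $\theta$ runs through the pullbacks of these Higgs fields to the curves $\cC_s$ and $v$ through the tangent vectors of hyperbolic length one. For $R>1$ put $\A_R=\{\lambda\in\C\,|\,R^{-1}\le|\lambda|\le R\}$.

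\begin{thm}\label{thm:main}
Let $Z\subset\MDol$ be definable and bounded. Then the non-abelian Hodge maps $Z\to\MdR$ and $Z\to\MB$ are definable. More generally, for every $R>1$ the map $\mathrm{hod}$ is definable on $Z\times\{|\lambda|\le R\}$ and the map $\mathrm{mon}$ is definable on $Z\times\A_R$.
\end{thm}

\begin{cor}\label{cor:vhs}
The polarizable complex variations of Hodge structure of rank $r$ on the fibers of $Y\to X$ form definable subsets of $\MdR$ and of $\MB$, and the Riemann--Hilbert bijection between these subsets is definable. For $U\subset X$ definable, open and simply connected, the Noether--Lefschetz loci
\[
\mathrm{NL}_U(\rho)=\{u\in U\,|\,\rho\text{ underlies such a variation on }Y_u\},\qquad\rho\in\MB(Y_x),
\]
form a definable family. So they have only finitely many homeomorphism types.
\end{cor}

Boundedness itself can be characterized by definability. Let $(\cV,\theta)$ be an algebraic vector bundle on $Y$ with a relative Higgs field. Let $Z\subset X$ be a definable set over which it is fiberwise polystable with vanishing rational Chern classes. For a path $\gamma$ in a fiber over $Z$ let $\tau_\lambda(\gamma)\colon\cV_{\gamma(0)}\to\cV_{\gamma(1)}$ be the parallel transport of $\nabla_\lambda$. We say that $(\cV,\theta)$ has {\it definable parallel transport} over $Z$ if $(b,\lambda)\mapsto\tau_\lambda(\gamma_b)$ is definable on $B\times\A_R$ for every definable family $(\gamma_b)_{b\in B}$ of such paths and every $R>1$.

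\begin{thm}\label{thm:iff}
The family $(\cV,\theta)$ has definable parallel transport over $Z$ if and only if it is bounded over $Z$.
\end{thm}

\begin{rmks}
\begin{itemize}
\item[(1)] The relative nilpotent cone is bounded. If the fibers $Y_x$ are curves of genus $\ge 2$, then by the Schwarz lemma it is enough to use the test family $Y\to X$.
\item[(2)] We assume neither stability, nor integrality, nor properness of $X$. For $\theta=0$, Theorem~\ref{thm:main} says that the Narasimhan--Seshadri correspondence is definable in algebraic families.
\item[(3)] One has $h(\tau_{-1}v,\tau_1w)=h(v,w)$. So Theorem~\ref{thm:iff} includes the definability of the harmonic metrics in terms of their values at a base point.
\item[(4)] The relative correspondence is continuous by~\cite{Sim94}. For its real analyticity on the stable locus see~\cite{CTW,HSYZ26}. These results are local on $X$. Its behavior near the boundary of $X$ is the problem posed in~\cite[Sec.~13]{Sim97}. For a gluing construction near nodal curves in rank two see~\cite{Swo17}.
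\item[(5)] Engel and Tayou~\cite{ET23} show that Noether--Lefschetz loci are algebraic for integral local systems with $\mathbb Q$-anisotropic monodromy. For non-integral local systems algebraicity fails, by Hu and Zuo~\cite{HZ26}. Corollary~\ref{cor:vhs} holds for all complex local systems, and uniformly in the local system.
\end{itemize}
\end{rmks}

We reduce both theorems to degenerating curves in Section~\ref{sec:curves}, and then to long cylinders in Section~\ref{sec:redcyl}. In Section~\ref{sec:cyl} we show that up to an exponentially small correction a cylinder is governed by a solution of Nahm's equations. In Section~\ref{sec:nahm} we roll up such a solution to a new cylinder, whose monodromy is no longer close to a scalar. This closes an induction on the rank. There is no definable Grauert theorem~\cite{EK26}, so we carry along a property stronger than definability, which is introduced in Section~\ref{sec:omin}.

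Holomorphic frames and loop group factorization are used as in the method of Dorfmeister--Pedit--Wu~\cite{DPW98}, which was applied to the non-abelian Hodge correspondence in~\cite{HHT22}. The line bundle on the spectral curve in Section~\ref{sec:nahm} goes back to Hitchin~\cite{Hit83}.

\smallskip

Theorem~\ref{thm:main} is a non-abelian counterpart of the definability of period maps, due to Bakker, Klingler and Tsimerman~\cite{BKT20}. Theorem~\ref{thm:iff} is modeled on the characterization of the algebraic flat connections with definable flat sections by Bakker--Mullane~\cite{BM23} and Esnault--Kerz~\cite{EK25}. The latter authors ask which flat sections of $\MdR\to X$ are definable. By Theorem~\ref{thm:main}, the intersections of all flat sections over $U$ with the image of $Z$ form a single definable family. For the single value $\lambda=1$ and unbounded Higgs fields we leave open the following

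\begin{question}
Is the whole map $\MDol\to\MB$ definable in some o-minimal structure?
\end{question}

\section{Reminder on harmonic bundles}\label{sec:harm}

A harmonic bundle on a Riemann surface is a hermitian bundle $(E,h)$ with a unitary connection $\nabla_h$ and an endomorphism valued $(1,0)$-form $\theta$, such that the connections~\eqref{eq:pencil} are flat. For $\lambda\in\C$ let $E_\lambda$ be the holomorphic bundle defined by $\nabla_h^{0,1}+\lambda\theta^*$. It carries the $\lambda$-connection $\lambda\nabla_h^{1,0}+\theta$. In a coordinate $z$ we write $\theta=\vartheta\,dz$, $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$.

\begin{thm}[Simpson's main estimate]\label{thm:est}
If on the disc $|z|<d$ the eigenvalues of $\vartheta$ have absolute value at most $m$, then $|\vartheta(0)|_h\le c_r(m+1/d)$, where $c_r$ depends only on the rank.
\end{thm}

See \cite[Lem.~2.7]{Sim92} and \cite[Prop.~2.1]{Moc16}. In a flat frame of $\nabla_1$ the Gram matrix $h$ satisfies
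\begin{equation}\label{eq:harm}
h^{-1}dh=-2(\theta+\theta^*),\qquad \partial(h^{-1}\bar\partial h)+\bar\partial(h^{-1}\partial h)=0 ,
\end{equation}
and conversely these equations define a harmonic bundle. Assume that the frame is orthonormal at a given point. By elliptic regularity a bound on $|\vartheta|_h$ bounds all derivatives of $h$ on compact sets, and $h$ tends to $1$ in every $C^k$-norm if this bound tends to zero.

Fix $R>1$. Let $\Lambda$ be the Banach algebra of continuous maps $\A_R\to \mathrm M_r(\C)$ which are holomorphic in the interior. Let $\Lambda^+$ be the subalgebra of those which extend holomorphically to $|\lambda|<R$. Truncation of Laurent series is a bounded operator on $\Lambda$. Put $f^\star(\lambda)=f(-1/\bar\lambda)^*$, and write $f^{-\star}$ for $(f^\star)^{-1}$.

\begin{lem}\label{lem:birk}
Every $\Sigma=\Sigma^\star\in\Lambda$ close to $1$ equals $c^\star c$ for a unique $c=\mathsf B(\Sigma)\in\Lambda^+$ close to $1$ with $c(0)$ hermitian. The map $\mathsf B$ is real analytic. If two units $c,c'$ of $\Lambda^+$ satisfy $c^\star c=c'^\star c'$, then $c'c^{-1}$ is a unitary constant.
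\end{lem}

\begin{proof}
The first two assertions follow from the inverse function theorem, as the derivative $c\mapsto c+c^\star$ is bijective. The function $c'c^{-1}=(c')^{-\star}c^\star$ is holomorphic on $\mathbb P^1$, which gives the last one.
\end{proof}

Let $e$ be a unitary frame on a simply connected open set. The matrix $\omega=\omega'dz+\omega''d\bar z$ of $\nabla_\lambda$ satisfies $\omega^\star=-\omega$, and $\lambda\omega'$ and $\omega''$ have values in $\Lambda^+$. The solution of $dF=-\omega F$ which equals $1$ at a base point satisfies $F^\star F=1$. Suppose that $b$ is a map to the units of $\Lambda^+$ with
\begin{equation}\label{eq:dbar}
\bar\partial b=-\omega''b .
\end{equation}
Then $eb(\lambda)$ is a holomorphic frame of $E_\lambda$, the map $\Phi=b^{-1}F$ is holomorphic in $z$, and
\begin{equation}\label{eq:iwasawa}
b^\star b=(\Phi\Phi^\star)^{-1}.
\end{equation}
Let $F_1$ be the value of $F$ at $\lambda=1$. In the flat frame $eF_1$ of $\nabla_1$ the matrices
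\[
h=F_1^*F_1,\qquad F_1^{-1}b,\qquad F_1^{-1}F
\]
give the metric, holomorphic frames of the $E_\lambda$ and flat frames of the $\nabla_\lambda$. We call this triple a {\it local description} of $E$. It is unchanged if $b$ and $F=b\Phi$ are multiplied on the left by a unitary matrix. So by~\eqref{eq:iwasawa} and Lemma~\ref{lem:birk} its value at a point is determined by the value of $\Phi$. Where $\Phi$ is close to $1$, it is a real analytic function of $\Phi$.

\section{Reminder on o-minimal structures and ultrafilters}\label{sec:omin}

We use definable choice, uniform finiteness and Hardt's triviality theorem, see~\cite{vdD98}.

Let $I$ be a set with an ultrafilter. A {\it varying} object is a family of objects indexed by $I$. We drop the index, and assertions are meant to hold on a set of indices in the ultrafilter. An object independent of the index is {\it fixed}. A varying point of a fixed compact space has a limit. A varying set or function is {\it uniformly definable} if it is a member of a fixed definable family. A {\it refinement} is a map $I'\to I$ with an ultrafilter on $I'$ whose image is the given one.

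\begin{lem}\label{lem:comp}
\begin{itemize}
\item[(1)] A subset $\Gamma$ of a definable space is definable if, for every ultrafilter, each varying point of $\Gamma$ lies in a fixed definable subset of $\Gamma$.
\item[(2)] A varying set of functions is contained in a fixed definable family if, after every refinement, each of its varying elements is uniformly definable.
\end{itemize}
\end{lem}

\begin{proof}
If (1) fails, the complements of the definable subsets of $\Gamma$ lie in an ultrafilter on $I=\Gamma$, and the tautological point gives a contradiction. For (2) let $I'$ be the set of pairs $(\nu,f)$ with $f$ in the set of index $\nu$. If (2) fails, the sets $\{(\nu,f)\,|\,\nu\in J,\ f\notin\mathcal D\}$, for $J$ in the ultrafilter and $\mathcal D$ a definable family, generate a proper filter. We conclude in the same way.
\end{proof}

In the following all Banach spaces are fixed, and analytic maps are real analytic.

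\begin{defn}
Let $v$ and $w$ be varying elements of Banach spaces, with $w$ convergent. We call $v$ {\it analytic over $w$} if $v=\cF(w,p)$, where $p$ is a bounded varying point of some fixed $\R^n$ and $\cF$ is a fixed analytic map defined near $(\lim w,\lim p)$. If $w$ is absent we call $v$ {\it analytic}. We call $v$ {\it meromorphic} if it is a varying scalar times an analytic element.

A varying function on a fixed bounded open set $O\subset\C$ is {\it jointly analytic over $w$} if it has the form $z\mapsto \cF(w,p,z)$, with $\cF$ analytic near $\{(\lim w,\lim p)\}\times\overline O$.
\end{defn}

No condition other than boundedness is imposed on $p$. So every varying element of a fixed finite dimensional space is meromorphic. Sums, products and bounded linear images of meromorphic elements are meromorphic. A meromorphic element of $\Lambda$ or $\Lambda^+$ is uniformly definable after an arbitrarily small decrease of $R$. As $R$ is arbitrary in our theorems, we make such decreases without mention.

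The next lemma is the usual Kuranishi reduction. The one after it is a variant of the finiteness lemma of Denef and van den Dries~\cite{DvdD88}.

\begin{lem}\label{lem:fix}
Let $v,w$ be convergent and $v=\cF(v,w,p)$ with $\cF$ and $p$ as above. If the derivative $K$ of $\cF$ with respect to $v$ at the limit is compact, then $v$ is analytic over $w$.
\end{lem}

\begin{proof}
Let $\pi$ be a projection onto the finite dimensional kernel of the Fredholm operator $1-K$. Then $(1-K,\pi)$ has a bounded left inverse $\Theta$. Apply the implicit function theorem to $\Theta(v-\cF(v,w,p),\pi v-p')=0$, with $p'=\pi v$ as a new parameter.
\end{proof}

\begin{lem}\label{lem:bdd}
A bounded meromorphic element is analytic.
\end{lem}

\begin{proof}
Write $v=a\cF(p)$ with $\lim p=0$ and $\cF\ne0$. The germs $\ell\circ\cF$, for $\ell$ a continuous linear form, generate an ideal of the noetherian ring $\R\{p\}$. By Hironaka's theorem, see~\cite{BM97}, this ideal becomes locally principal and monomial after pullback along a proper analytic surjection $\pi$ from a manifold onto a neighborhood of $0$. Lift $p$ to a varying point $y$ and choose such coordinates centered at $\lim y$. Then $\cF\circ\pi=y^\alpha\mathcal G$ with $\mathcal G$ analytic and $\mathcal G(0)\neq0$, as one sees on Taylor coefficients. Since $v=ay^\alpha\mathcal G(y)$ is bounded, so is the scalar $ay^\alpha$.
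\end{proof}

Let $K$ be compact and connected. Let $\mathcal A\subset C(K)$ be a closed unital subalgebra in which every function without zeros is invertible. We call a varying $B\in\mathrm M_r(\mathcal A)$ {\it clustered} if there are a fixed $c>0$ and a fixed number of varying points $\beta_j\in\C$ such that each eigenvalue of each $B(k)$, $k\in K$, is within distance $c$ of some $\beta_j$.

\begin{lem}\label{lem:exp}
If $B$ is meromorphic and clustered, then $e^B$ is meromorphic.
\end{lem}

\begin{proof}
After enlarging $c$ we may assume that $|\beta_i-\beta_j|\to\infty$ for $i\ne j$. The number $r_i$ of eigenvalues near $\beta_i$ does not depend on $k$. On $K\times\{|x|=2c\}$ the meromorphic function
\[
\det(\beta_j+x-B(k))\prod_{i\ne j}(\beta_j-\beta_i)^{-r_i}
\]
is bounded and bounded away from zero. By Lemma~\ref{lem:bdd} it is analytic with invertible limit, so its inverse is analytic. Now apply Cramer's rule to
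\[
e^B=\sum_j\frac{e^{\beta_j}}{2\pi i}\int_{|x|=2c}e^x(\beta_j+x-B)^{-1}dx .\qedhere
\]
\end{proof}

\section{Reduction to curves}\label{sec:curves}

In this section we deduce the results of the introduction from the following theorem.

\begin{thm}\label{thm:curve}
Let $\cC\to S$ be a fixed smooth projective algebraic family of curves of genus $\ge2$ and let $s\in S$ be a varying point. Let $E$ be a varying harmonic bundle of rank $r$ on $\cC_s$ such that the eigenvalues of $\theta$ are bounded in the hyperbolic metric.
\begin{itemize}
\item[(1)] The curve $\cC_s$ is covered by a fixed number of uniformly definable open sets on which $E$ has uniformly definable local descriptions.
\item[(2)] There is a varying point $c\in\cC_s$ such that for fixed $m\ge 0$ and varying $\lambda$ with $|\lambda|\le R$, every varying holomorphic section of $E_\lambda(mc)$ is uniformly definable in the frames of {\rm (1)}.
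\end{itemize}
\end{thm}

We first fix charts. We may lift $s$ along a surjective morphism to $S$ and pass to an irreducible component. So by stable reduction we may assume that $\cC$ extends to a stable curve over a smooth compactification of $S$, see~\cite[2.24 and Thm.~4.1]{dJ96}. Put $s_0=\lim s$. Near a smooth point of $\cC_{s_0}$ the family is a product with a disc. Near a node it is given by $zw=q(s)$ with $|z|,|w|<1$, where $q(s_0)=0$. We take all charts to extend analytically to their closures, so they are definable.

The hyperbolic metric of $\cC_s$ is uniformly comparable to the coordinate metric on compact subsets of the product charts. Near a node, for $|z|,|w|\le\frac12$, it is uniformly comparable to
\begin{equation}\label{eq:hyp}
|d\log z|\,/\min(-\log|z|,-\log|w|),
\end{equation}
see~\cite[Sec.~4]{Wol90}.

Part (2) has the following consequence. Let $(\cV_p)_{p\in P}$ be a fixed algebraic family of vector bundles on fibers of $\cC\to S$.
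\begin{quote}
$(*)$ \ Every varying isomorphism $\cV_p\to E_\lambda$ is uniformly definable.
\end{quote}
Indeed, for large fixed $m$ all $\cV_p(mc)$ are globally generated with $H^1=0$, so their sections form an algebraic family. By (2) the images of the elements of a basis are uniformly definable, and they determine the isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
``$\Leftarrow$'' Apply the theorems of Bertini and Lefschetz to complete intersections of high degree in $Y_x\times\mathbb P^2$. We obtain a test family such that any two points of any $Y_x$ lie in the image of a curve $\cC_s$ with $\pi_1(\cC_s)\to\pi_1(Y_x)$ surjective. Given $(\gamma_b)_{b\in B}$, choose definably such a curve together with lifts of the end points of $\gamma_b$. Partition $B$ into finitely many connected definable sets over which all these data are continuous and the two-pointed curves are definably trivial. Over each of them we get a definable family of paths in the curves whose images are homotopic to the $\gamma_b$. So we may assume that $Y\to X$ is $\cC\to S$.

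Let $(b,\lambda,\tau)$ be a varying point of the graph of the parallel transport, and let $E$ be the corresponding harmonic bundle. The following data are uniformly definable:
\begin{itemize}
\item the covering and the local descriptions of Theorem~\ref{thm:curve};
\item the locally constant transition matrices of the flat frames of $\nabla_1$;
\item the isomorphism $\cV_s\to E_0$, by $(*)$.
\end{itemize}
By o-minimality $\gamma_b$ is a concatenation of a bounded number of arcs, each contained in one set of the covering.

Now let these data range over fixed definable families containing them. Impose that they describe a harmonic bundle through~\eqref{eq:harm}, with flat frames of its connections $\nabla_\lambda$ and an isomorphism of Higgs bundles $\cV_s\to E_0$, and that $\tau$ is the transport computed from these frames along the arcs. These conditions are of first order. So they define a fixed definable subset of the graph which contains our point. Lemma~\ref{lem:comp}(1) concludes the proof.

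\medskip

``$\Rightarrow$'' We may again replace $Y\to X$ by a test family. Suppose that for a varying $s\in Z$ the maximum of $|\theta|$, for $h$ and the hyperbolic metric, tends to infinity. At a point where it is attained, use the coordinate of a product chart or $\log z$, according as the point tends to a smooth point or to a node. Rescale this coordinate so that $|\vartheta|_h=1$ at the point. By~\eqref{eq:hyp}, $|\vartheta|_h$ is then uniformly bounded on discs whose radii tend to infinity. In the limit we obtain a harmonic bundle on $\C$ with $\vartheta$ bounded and non-zero. The Bochner formula reads
\[
\partial\bar\partial|\vartheta|^2=|\nabla_{h,\partial}\vartheta|^2+|[\vartheta,\vartheta^*]|^2 ,
\]
and bounded subharmonic functions on $\C$ are constant. So $\vartheta$ is parallel and normal.

Fix $t>0$ and take the horizontal segments of rescaled length $t$ which start at our points. Along them $\mathrm{tr}(\tau_1^{-1}\tau_\lambda)$ converges uniformly on $\A_R$ to
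\[
f_t(\lambda)=\sum_a e^{t\psi_a(\lambda)},\qquad\psi_a(\lambda)=(1-\lambda^{-1})a+(1-\lambda)\bar a ,
\]
where $a$ runs through the eigenvalues of the limit of $\vartheta$. The segments belong to a definable family which does not depend on $t$. By uniform finiteness and Hurwitz's theorem there is an $n$, independent of $t$, such that a non-constant $f_t$ takes each value at most $n$ times in the interior of $\A_R$.

For $a\ne0$ the function $\psi_a$ is non-constant and vanishes at $1$. So there is a small disc on which $\mathrm{Re}\,\psi_a$ is strictly largest for one eigenvalue $a\neq0$. On this disc a branch of $t^{-1}\log f_t$ converges to $\psi_a$ as $t\to\infty$. Hence the image of $\log f_t$ contains arbitrarily large discs, and $f_t$ takes some value more than $n$ times. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each of Simpson's spaces is a good quotient of a scheme of finite type which carries an algebraic family, and the closed orbits are the polystable objects \cite{Sim94}, \cite[Sec.~4]{Sim97}. For $\MDol$, apply Theorem~\ref{thm:iff} to the definable set of points over $Z$ with closed orbit. The traces along finitely many loops embed $\MB(Y_x)$ into an affine space. By Hardt triviality each of these loops is represented over $U$ by a definable family. So $\mathrm{mon}$ is definable on $Z\times\A_R$.

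For $\mathrm{hod}$ use the test family of the previous proof. Restriction from $Y_x$ to $\cC_s$ is algebraic in $s$, is injective on the points of the moduli spaces, and commutes with $\mathrm{hod}$. So we may assume that $Y\to X$ is $\cC\to S$. Let $(\cV_p)_{p\in P}$ be the family for $\MHod$. Let $\Gamma$ be the set of pairs $(p_0,p)$, with $p_0$ over $Z$, such that $\cV_{p_0}\cong E_0$ and $\cV_p\cong E_\lambda$ for some harmonic bundle $E$ and some $|\lambda|\le R$, compatibly with the Higgs field and the $\lambda$-connection. Apply $(*)$ to both isomorphisms. The argument given above for the parallel transport then shows that $\Gamma$ is definable. Its image is the graph of $\mathrm{hod}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vhs}]
The variations correspond to the fixed points of the $\C^\times$-action on $\MDol$ \cite[Cor.~4.2]{Sim92}. These form a Zariski closed subset of the nilpotent cone. Apply Theorem~\ref{thm:main} to it, and use Hardt triviality for the last assertion.
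\end{proof}

\section{Reduction to cylinders}\label{sec:redcyl}

Write $\zeta=t+i\phi$ and fix $T\in\mathrm U(r)$. A varying harmonic bundle on the cylinder $\{-2<t<L+2\}/2\pi i\Z$, with $\theta=\vartheta\,d\zeta$, is {\it $\epsilon$-small of type $T$} if
\begin{itemize}
\item $L\to\infty$ and $|\vartheta|_h\le\epsilon$;
\item the eigenvalues of $\vartheta$ at $\zeta=L/2$ are $O(1/L)$;
\item the eigenvalues of the monodromy of $\nabla_1$ converge to those of $T^{-1}$.
\end{itemize}

For small $\epsilon$ we construct a unitary frame $e$ on the strip $0\le t\le L$ with $e(\zeta+2\pi i)=e(\zeta)T^{-1}$. Let $\tau\in[0,L]$ and let $f$ be a flat frame of $\nabla_1$ which is orthonormal at $\zeta=\tau$. Its Gram matrix $h$ is $C^4$-close to $1$ for $|t-\tau|\le1$ and $|\phi|\le2\pi$. Write $f(\zeta+2\pi i)=f(\zeta)M$. Then $M$ is almost unitary, so after a unitary change of $f$ it is close to $T^{-1}$. Fix $\chi\in C_c^\infty((-2\pi,2\pi))$ with $\sum_n\chi(\phi+2\pi n)=1$ and put
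\begin{equation}\label{eq:frame}
\psi=\sum_{n\in\Z}\chi(\phi+2\pi n)M^nT^n,\qquad e_\tau=f\psi\,(\psi^*h\psi)^{-1/2}.
\end{equation}
This is a frame of the required kind for $|t-\tau|\le1$.

Take $0=\tau_0<\dots<\tau_n=L$ with gaps between $\frac12$ and $1$. The transition function $k$ from $e_{\tau_j}$ to $e_{\tau_{j+1}}$ is close to a constant which almost commutes with $T$. We successively multiply the frames $f$ by unitary matrices commuting with $T$, so that each $k$ is close to $1$. Then we interpolate by multiplying $\log k$ with a cut-off function of $t$. The resulting frame $e$ has the form~\eqref{eq:frame} near both ends. Its connection matrix $\omega$ has $C^3$-norm at most $\epsilon'$, where $\epsilon'\to0$ as $\epsilon\to0$. With $\omega_\phi=\omega(\partial_\phi)$ we define the {\it boundary datum}
\[
\Omega=(\omega_\phi|_{t=0},\ \omega_\phi|_{t=L})\in C^3([-2\pi,2\pi],\Lambda)^2 .
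\]

\begin{prop}\label{prop:cyl}
Given $r,R,T$ there is $\epsilon>0$ with the following property. Consider an $\epsilon$-small harmonic bundle of type $T$ with convergent $\Omega$. There are a solution $b$ of~\eqref{eq:dbar} on the strip with $b(\zeta+2\pi i)=Tb(\zeta)T^{-1}$, and a unit $g\in\Lambda^+$ commuting with $T$ with $\|g^{\pm1}\|\le2e^{L/10}$, such that:
\begin{itemize}
\item[(1)] On $\{1<t<5,\ |\phi|<2\pi\}$ the local description given by $b$ and the base point $0$ is close to $1$ and jointly analytic over $\Omega$.
\item[(2)] If $\Omega$ is analytic, this description is uniformly definable on $\{1<t<2L/3,\ |\phi|<2\pi\}$, and the parallel transport $F(L)\in\Lambda$ is meromorphic.
\end{itemize}
The same holds at the other end, with $L-\zeta$ and $bg^{-1}$ in place of $\zeta$ and $b$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
At a node put $\zeta=-\log z-t_0$ and $L=-\log|q|-2t_0$. By~\eqref{eq:hyp} and Theorem~\ref{thm:est} we have $|\vartheta|_h=O(1/(t_0+\min(t,L-t)))$, uniformly in $t_0$. In particular the eigenvalues of the monodromy, computed on the middle circle, converge to those of a unitary matrix $T^{-1}$ which does not depend on $t_0$. Fix $t_0$ so large that all these cylinders are $\epsilon$-small for the $\epsilon$ of Proposition~\ref{prop:cyl}. At the other end $L-\zeta=-\log w-t_0+i\arg q$, where $\arg q\in[0,2\pi)$ is a bounded parameter. We call $\min(t,L-t)$ the {\it depth} of a point of the cylinder. All other points count as having negative depth.

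Choose finitely many fixed product charts with coordinates $z_i$ and write $D_i(\rho)=\{|z_i|<\rho\}$. We require that the $D_i(\frac14)$ cover the points of depth $\le3$, also in the limit, and that the $D_i(2)$ contain no point of depth $\ge4$. We take the discs so small that $\vartheta$ is small on $D_i(2)$, which is possible by Theorem~\ref{thm:est}. We also arrange that the center $c$ of the first disc lies in no cylinder and in no other $D_i(2)$.

Let $h_i$ be the Gram matrix of a flat frame of $\nabla_1$ which is orthonormal at $z_i=0$. By Arzel\`a--Ascoli
\[
H=(h_i)_i\in\bigoplus_i C^1\big(\overline{D_i(1)}\big)
\]
converges. We will show that $H$ is analytic.

The connection matrix $\omega$ in the unitary frame given by $h_i^{-1/2}$ is small and analytic over $H$ in the $C^0$-norm. Let $\mathsf C$ be the Cauchy--Pompeiu right inverse of $\bar\partial$ on $D_i(1)$. Solve $b=1-\mathsf C(\omega''b)$ by a Neumann series, and find $F$ by integrating along radii. Then $\Phi=b^{-1}F$ is close to $1$ and analytic over $H$ in the $C^0$-norm. As it is holomorphic, Cauchy's formula shows that it is jointly analytic over $H$ on $D_i(\frac34)$. By Section~\ref{sec:harm} the same holds for the local description.

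The coordinate changes between our charts are analytic in $s$, $\arg q$ and the coordinate. The flat frames of $\nabla_1$ differ by bounded locally constant matrices, which we add to the parameters. With a partition of unity we see that the metric near the boundary circles of the cylinders is analytic over $H$ in every $C^k$-norm. By~\eqref{eq:frame} each $\Omega$ is analytic over $H$. By Proposition~\ref{prop:cyl}(1) the metric is then jointly analytic over $H$ at the depths between $1$ and $5$.

These collars and the $D_j(\frac14)$ cover every $\overline{D_i(1)}$. Another partition of unity therefore gives an equation $H=\cF(H,p)$, where $\cF$ is analytic with values in $\bigoplus_iC^2(\overline{D_i(1)})$. The inclusion $C^2\subset C^1$ is compact, so $H$ is analytic by Lemma~\ref{lem:fix}. Hence the local descriptions on the $D_i(\frac34)$ are uniformly definable and each $\Omega$ is analytic. Proposition~\ref{prop:cyl}(2), applied to two sectors at each end of each cylinder, completes the proof of (1).

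\medskip

For (2) express a non-zero section in the holomorphic frames just constructed, the first one being multiplied by $z_1^{-m}$. After scaling we obtain a vector $V=(v_i)\in\bigoplus_iC^0(\overline{D_i(\frac12)})$ of norm one. On a cylinder write the section as $eb(\lambda)v$. Then $v$ is holomorphic and $v(\zeta+2\pi i)=Tv(\zeta)$. For $2<t<L-2$ we have
\begin{equation}\label{eq:section}
v(\zeta)=\sum_{\mu\le1}a_\mu e^{\mu(\zeta-2)}+g(\lambda)^{-1}\sum_{\mu>1}a'_\mu e^{\mu(\zeta-L+2)} .
\end{equation}
Here $e^{2\pi i\mu}$ runs through the eigenvalues of $T$, the $a_\mu$ are the Fourier coefficients of $v$ at $t=2$, and the $a'_\mu$ are those of $g(\lambda)v$ at $t=L-2$.

By Cauchy's formula and Proposition~\ref{prop:cyl}(1), the bounded sequences $a,a'$ are obtained from $V$ by analytic varying linear operators. Group the exponents modulo $\Z$. Then~\eqref{eq:section} is a finite sum of exponentials times power series in $e^{2-\zeta}$ or $e^{\zeta-L+2}$. For $\mu>1$ the matrix $e^{-\mu L}g(\lambda)^{-1}$ is bounded. So on $\frac52<t<5$ the function $v$ is obtained from $V$ by a jointly analytic linear operator. The same holds at the other end and on the $D_j(\frac14)$.

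Patching as before gives $V=KV$, where $K$ is an analytic varying operator with values in $C^1$. Since $\lim K$ is compact and $V$ is bounded, $V$ converges. By Lemma~\ref{lem:fix} it is analytic. Cauchy's formula and~\eqref{eq:section}, in which $\phi$ is bounded, now show that the section is uniformly definable.
\end{proof}

\section{Local case of a long cylinder}\label{sec:cyl}

The key input for Proposition~\ref{prop:cyl} is its analog for translation invariant harmonic bundles.

\begin{prop}\label{prop:nahm}
Let $L>0$ and $N=\lambda^{-1}a+n-\lambda a^*\in\Lambda$ be varying, with $n$ hermitian and with the eigenvalues of $La$ bounded. Assume that for every $t\in[0,L]$ there is a unit $G_t\in\Lambda^+$ with $G_t^\star G_t=e^{2tN}$.
\begin{itemize}
\item[(1)] There are varying real numbers $\alpha_1\le\dots\le\alpha_r$ such that for $\lambda\in\A_R$ each eigenvalue of $N(\lambda)$ is within $O(1/L)$ of some $\alpha_j$.
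\item[(2)] The elements $G_L^{\pm1}$ are meromorphic.
\end{itemize}
\end{prop}

In this section we prove Proposition~\ref{prop:cyl} for a given $T$, assuming Proposition~\ref{prop:nahm} only in the ranks which are dimensions of eigenspaces of $T$.

Let $\cW$ be the Banach algebra of series $f=\sum_{\mu\in\R}f_\mu e^{i\mu\phi}$ with $f_\mu\in\Lambda$, $Tf_\mu T^{-1}=e^{2\pi i\mu}f_\mu$ and $\|f\|=\sum\|f_\mu\|<\infty$. Let $\cW'$ be the corresponding algebra with norm $\sum(1+|\mu|)\|f_\mu\|$. We write $f=f^-+f^0+f^+$ according to the sign of $\mu$. The functions in $C^3([-2\pi,2\pi],\Lambda)$ with $f(\phi+2\pi)=Tf(\phi)T^{-1}$ form a subspace which embeds into $\cW'$, and $\chi$ provides a projection onto it. So the two components of $\Omega$, viewed in $\cW'$, are analytic over $\Omega$.

Let $\mu_1<\dots<\mu_m=1$ be the possible exponents in $(0,1]$ and put $\kappa=\mu_1/10$. Let $\sigma_\zeta$ be the operator which multiplies $f_\mu$ by $e^{\mu\zeta}$. For $t>0$ we have
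\begin{equation}\label{eq:shift}
\sigma_{\mp\zeta}f^\pm=\sum_{j=1}^me^{-\mu_j\zeta}\,\mathsf S_j^\pm(e^{-\zeta})f,\qquad \mathsf S_j^\pm(z)=\sum_{k\ge0}z^k\,\mathrm{pr}_{\pm(\mu_j+k)},
\end{equation}
where $\mathrm{pr}_\mu$ is the projection onto the term with exponent $\mu$. The operators $\mathsf S_j^\pm(z)$ are holomorphic for $|z|<1$. For a function $f$ on the strip let $f[t]$ be its restriction $\phi\mapsto f(t+i\phi)$. Below, `small' and `close' refer to bounds $O(\epsilon')$ whose constants depend only on $r,R,T$.

\begin{proof}[Proof of Proposition~\ref{prop:cyl}]
{\it Step 1: a holomorphic frame of slow growth.} For $\tau\in[0,L]$ consider~\eqref{eq:dbar} with the conditions $b[0]^-=0$, $b[\tau]^0=1$ and $b[L]^+=0$. With $f=-2\omega''b$ this problem is equivalent to
\[
b[t]=1+\int_0^t\sigma_{t-s}f[s]^-ds+\int_\tau^tf[s]^0ds-\int_t^L\sigma_{t-s}f[s]^+ds .
\]
For the norm $\sup_te^{-\kappa|t-\tau|}\|b[t]\|_{\cW'}$ the linear operator in $b$ on the right has norm $O(\epsilon'/\kappa)$, uniformly in $L$. So there is a unique solution $b_{(\tau)}$. It has coefficients in $\Lambda^+$, and $\beta_\tau=b_{(\tau)}[\tau]$ is close to $1$ in $\cW'$.

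Put $b=b_{(0)}$, $g_t=b[t]^0$ and $g=g_L$. By uniqueness $b=b_{(t)}g_t$ and $b_{(t)}=b\cdot b_{(t)}[0]^0$. So $g_t$ and the values of $b$ are units of $\Lambda^+$, and
\[
b[t]=\beta_tg_t,\qquad\|g_t^{\pm1}\|\le2e^{\kappa t}.
\]
As $bg^{-1}=b_{(L)}$, the construction is symmetric in the two ends.

In the frame $eb$ the connection is $d+\xi\,d\zeta$, where $\xi$ is holomorphic and $\lambda\xi$ has values in $\Lambda^+$. The element $\eta_t=g_t\xi[t]g_t^{-1}\in\cW$ satisfies
\begin{equation}\label{eq:eta}
\partial_\phi\beta_t+\omega_\phi[t]\beta_t=i\beta_t\eta_t ,
\end{equation}
so it is small. Put $x=\eta_0$ and $y=\eta_L$. As $\xi$ is holomorphic,
\begin{gather}
x^+=\sigma_{-L}(g^{-1}y^+g),\qquad y^-=\sigma_L(gx^-g^{-1}),\label{eq:match}\\
\xi[t]=\sigma_tx^-+x^0+\sigma_{t-L}(g^{-1}y^+g).\label{eq:xi}
\end{gather}
Thus $x^+$ and $y^-$ are $O(e^{-8\kappa L})$, and $\xi[t]$ is small for $t\le2L/3$.

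Consider~\eqref{eq:eta} at $t=0$ as an equation for $\beta_0=1+\beta_0^+$, $x^-$ and $x^0$. Its linearization at zero is the isomorphism $(\beta_0^+,x^-,x^0)\mapsto\partial_\phi\beta_0^+-ix^--ix^0$. By the implicit function theorem, and its analog at $t=L$, there are fixed analytic maps with
\begin{equation}\label{eq:ends}
(\beta_0,x)=\mathsf N(\omega_\phi[0],x^+),\qquad(\beta_L,y)=\mathsf N'(\omega_\phi[L],y^-).
\end{equation}
In particular $\beta_0,x,\beta_L,y$ converge.

\medskip

{\it Step 2: constant coefficients.} For small $\eta\in\cW$ the implicit function theorem gives a unique $P=\mathsf P(\eta)\in\cW'$ close to $1$ with $P^0=1$, and a unique small $A=\mathsf A(\eta)$ with $A=A^0$, such that
\[
\partial_\phi P+i\eta P=iPA .
\]
The maps $\mathsf P$ and $\mathsf A$ are holomorphic. They commute with translations in $\phi$ and with conjugation by elements of $\Lambda$ which commute with $T$ and are close to $1$. If $\eta^+=0$ then $\mathsf A(\eta)=\eta^0$, since one can solve the equation with $P^+=0$.

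Suppose that $\sigma_\zeta\eta$ is small for $\zeta$ in a vertical strip. Then $\mathsf A(\sigma_\zeta\eta)$ and $e^{-\mu\zeta}\mathsf P(\sigma_\zeta\eta)_\mu$ are holomorphic in $\zeta$ and independent of $\mathrm{Im}\,\zeta$, hence constant. Apply this to each $\eta_t$ on a thin strip. It follows that
\[
P[t]=g_t^{-1}\mathsf P(\eta_t)g_t
\]
defines a holomorphic function $P$ on the whole strip, and that $A=g_t^{-1}\mathsf A(\eta_t)g_t=\mathsf A(x)$ is independent of $t$. Applied to $x$, the same remark gives $P[t]=\mathsf P(\xi[t])$ for $t\le2L/3$.

Put $Q=bP$. In the frame $eQ$ the connection is $d+A\,d\zeta$. Hence
\begin{equation}\label{eq:Phi}
\Phi(\zeta)=P(\zeta)e^{-\zeta A}Q(0)^{-1},\qquad F=b\Phi .
\end{equation}
From $F^\star F=1$ we get $Q^\star Q=e^{\bar\zeta A^\star}\Sigma e^{\zeta A}$ with $\Sigma=Q(0)^\star Q(0)$. So the Fourier coefficients $f_\mu$ of $(Q^\star Q)[0]$ satisfy $\mu f_\mu=f_\mu A-A^\star f_\mu$. As $A$ is small, $f_\mu=0$ for $\mu\ne0$. Therefore $\Sigma$ commutes with $T$, we have $\Sigma A=A^\star\Sigma$, and $Q^\star Q=\Sigma e^{2tA}$.

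The element $Q[t]g_t^{-1}=\beta_t\mathsf P(\eta_t)$ is close to $1$. So we can define
\[
c_t=\mathsf B(g_t^{-\star}\Sigma e^{2tA}g_t^{-1}),\qquad\hat g_t=c_tg_tc_0^{-1},\qquad\hat A=c_0Ac_0^{-1}.
\]
These elements commute with $T$ and satisfy $\hat A^\star=\hat A$ and $\hat g_t^\star\hat g_t=e^{2t\hat A}$.

\medskip

{\it Step 3: comparison with a translation invariant solution.} Let $\pi$ be the projection of $\Lambda$ onto the terms of degree $\le-2$ in $\lambda$. Since $\lambda x^0\in\Lambda^+$, we have
\begin{equation}\label{eq:tail}
\pi\hat A=\pi\big(c_0(A-x^0)c_0^{-1}\big),\qquad A-x^0=\Big(\int_0^1d\mathsf A(x-sx^+)\,ds\Big)x^+ .
\end{equation}
Put $\delta=\pi\hat A+(\pi\hat A)^\star$. Then $\delta=O(e^{-8\kappa L})$, and $N=\hat A-\delta$ has the form $\lambda^{-1}a+n-\lambda a^*$ with $n$ hermitian. We may assume that $\|N\|,\|\hat A\|\le\kappa$. Then $\hat g_t^{-\star}e^{2tN}\hat g_t^{-1}=1+O(Le^{-4\kappa L})$ for $0\le t\le L$. So
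\[
G_t=\mathsf B(\hat g_t^{-\star}e^{2tN}\hat g_t^{-1})\,\hat g_t
\]
is defined, commutes with $T$ and satisfies $G_t^\star G_t=e^{2tN}$.

An exponentially small perturbation of a matrix of norm $O(L)$ moves its eigenvalues by an exponentially small amount. We use this several times. The coefficient of $\lambda^{-1}$ in $\xi$ is conjugate to $\vartheta$. By~\eqref{eq:xi} and~\eqref{eq:tail} the differences $\xi[L/2]-x^0$ and $A-x^0$ are exponentially small. So the eigenvalues of $a$ are $O(1/L)$.

Proposition~\ref{prop:nahm} now applies on each eigenspace of $T$. It shows that $G_t^{\pm1}$ is meromorphic for every varying $t\in(0,L]$, also after a refinement. It also shows that the eigenvalues of $N(\lambda)$, and hence those of $A(\lambda)$, are within $O(1/L)$ of $r$ bounded varying real numbers.

\medskip

{\it Step 4: proof of {\rm (1)}.} Put $u=\hat g_LG_L^{-1}$. This element tends to $1$ and is hermitian at $\lambda=0$, so $u=\mathsf B(u^\star u)$. We claim that
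\[
V=(\beta_0,x,\beta_L,y,u)
\]
is analytic over $\Omega$.

By Step 2 the elements $A,Q(0),c_0,c_L$ are analytic over $V$. The elements $e^{-\kappa L}G_L^{\pm1}$ are bounded and meromorphic, hence analytic by Lemma~\ref{lem:bdd}. As $g=c_L^{-1}uG_Lc_0$, the elements $e^{-\kappa L}g^{\pm1}$ are analytic over $V$. By~\eqref{eq:shift}, \eqref{eq:match} and~\eqref{eq:tail}, so are $e^{8\kappa L}x^+$, $e^{8\kappa L}y^-$ and $e^{8\kappa L}\delta$.

Let $K=\A_R\times\{D\in\mathrm M_r(\C)\,|\,\|D\|\le1\}$, and let $\mathcal A$ consist of the continuous functions on $K$ which are holomorphic in the interior. The element $2LN(\lambda)+e^{-7\kappa L}D$ of $\mathrm M_r(\mathcal A)$ is meromorphic and clustered. By Lemma~\ref{lem:exp} the function
\[
\Delta(\lambda,D)=\exp\big(2LN(\lambda)+e^{-7\kappa L}D\big)-\exp\big(2LN(\lambda)\big)
\]
is meromorphic. It is $O(e^{-5\kappa L})$, so $e^{5\kappa L}\Delta$ is analytic. Substitution of an element of the open unit ball of $\Lambda$ for $D$ is a holomorphic operation. We substitute $D=2Le^{7\kappa L}\delta$, which tends to zero and is analytic over $V$. Then
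\[
u^\star u-1=G_L^{-\star}\big(e^{2L(N+\delta)}-e^{2LN}\big)G_L^{-1}
\]
is $e^{-3\kappa L}$ times an element which is analytic over $V$.

Insert these expressions for $x^+$, $y^-$ and $u^\star u$ into~\eqref{eq:ends} and into $u=\mathsf B(u^\star u)$. We get an equation $V=\cF(V,\Omega,p)$ in which $V$ occurs only through terms multiplied by the parameter $e^{-\kappa L}$. So the derivative of $\cF$ with respect to $V$ vanishes at the limit, and Lemma~\ref{lem:fix} proves the claim.

Put $y'=e^{-2\kappa L}g^{-1}y^+g$, which is small and analytic over $\Omega$. For $1\le t\le2L/3$ the element $P(\zeta)$ is the value at $\phi=0$ of
\begin{equation}\label{eq:P}
\mathsf P\Big(x^0+\sum_je^{-\mu_j\zeta}\,\mathsf S_j^-(e^{-\zeta})x+\sum_je^{\mu_j(\zeta-L)+2\kappa L}\,\mathsf S_j^+(e^{\zeta-L})y'\Big).
\end{equation}
By~\eqref{eq:Phi}, on $\{1<t<5,\ |\phi|<2\pi\}$ the function $\Phi$ is therefore close to $1$ and jointly analytic over $\Omega$. This gives (1), by Section~\ref{sec:harm}.

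\medskip

{\it Step 5: proof of {\rm (2)}.} Now $V$ is analytic and $g$ is meromorphic. Lemma~\ref{lem:exp} shows that $e^{\pm\zeta A}$ is meromorphic for every varying $\zeta=O(L)$. Hence
\[
F(L)=(\beta_L\mathsf P(y))|_{\phi=0}\ g\,e^{-LA}Q(0)^{-1}
\]
is meromorphic.

Let $O=\{1<t<2L/3,\ |\phi|<2\pi\}$. On $O$ the exponentials in~\eqref{eq:P} are uniformly definable. Those in front of the $\mathsf S_j^\pm$ have absolute value at most $1$, and the arguments of the $\mathsf S_j^\pm$ have absolute value at most $e^{-1}$. Regarded as independent variables, they range over a compact polydisc on which the argument of $\mathsf P$ is small. So $P$ is uniformly definable as a function of $(\zeta,\lambda)$. For $\zeta\in O$ the eigenvalues of $\zeta A(\lambda)$ have bounded imaginary part by Step 3. On such matrices the exponential is definable, by the Jordan normal form. Thus $\Phi$ is uniformly definable on $O$.

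Pass to any refinement and let $\zeta=t+i\phi$ be a varying point of $O$. By~\eqref{eq:Phi} and~\eqref{eq:P} the elements $\Phi(\zeta)^{\pm1}$ are meromorphic. The element
\[
w=b(\zeta)c_0^{-1}G_t^{-1}=\beta_t(\phi)\,c_t^{-1}\,\hat g_tG_t^{-1}
\]
of $\Lambda^+$ is close to $1$. By~\eqref{eq:iwasawa} the element $w^\star w$ is meromorphic, so it is analytic by Lemma~\ref{lem:bdd}. By Lemma~\ref{lem:birk} also $w$ is analytic. Hence $b(\zeta)=wG_tc_0$ is meromorphic.

Lemma~\ref{lem:comp}(2) now gives a fixed definable family $\mathcal D$ of functions of $\lambda$ which contains $b(\zeta)$ for all $\zeta\in O$. The local description at $\zeta$ can be computed from $\Phi(\zeta)$ and any member of $\mathcal D$ which is holomorphic and invertible on the disc and solves~\eqref{eq:iwasawa}. So it is uniformly definable on $O$.
\end{proof}

\section{Local translation invariant case}\label{sec:nahm}

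\begin{proof}[Proof of Proposition~\ref{prop:nahm}]
Normalize $G_t$ to be positive hermitian at $\lambda=0$. By Lemma~\ref{lem:birk} it is then smooth in $t$, and $G_0=1$. The function $F=G_te^{-\zeta N}$ satisfies $F^\star F=1$. So the flat connection matrix
\[
\omega=-dF\,F^{-1}=-dG_t\,G_t^{-1}+N_t\,d\zeta,\qquad N_t=G_tNG_t^{-1},
\]
satisfies $\omega^\star=-\omega$. Its polar part at $\lambda=0$ is $\lambda^{-1}\vartheta_t\,d\zeta$ with $\vartheta_t$ conjugate to $a$. Hence $\omega$ defines a harmonic bundle on the strip $0<t<L$, invariant under translation in $\phi$. In other words it is a solution of Nahm's equations. We have
\[
\omega_\phi=iN_t,\qquad N_t=\lambda^{-1}\vartheta_t+n_t-\lambda\vartheta_t^*,
\]
with $n_t$ hermitian. Theorem~\ref{thm:est} gives
\begin{equation}\label{eq:decay}
|\vartheta_t|=O(1/\min(t,L-t)).
\end{equation}
So $N_{L/2}=n_{L/2}+O(1/L)$, and (1) holds with the eigenvalues $\alpha_j$ of $n_{L/2}$.

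By (1) and Lemma~\ref{lem:exp} the elements $e^{\pm LN}$ are meromorphic. As $G_L^{-1}=e^{-2LN}G_L^\star$, it suffices for (2) to show that $G_L$, or equivalently the parallel transport $F(L)$, is meromorphic. Replacing $N$ by $N-\alpha_1$ and $G_t$ by $e^{-t\alpha_1}G_t$, we may assume that $\alpha_1=0$. We use induction on $r$ and distinguish two cases. For $r=1$ only the first one occurs.

\medskip

{\it Case 1: $L\alpha_r$ is bounded.} Put $B=2LN$. We only use that its eigenvalues are bounded on $\A_R$; the matrix $B$ itself may be unbounded. The coefficients of $\chi_p(\lambda,x)=\det(x-B(\lambda))$ are Laurent polynomials of bounded degree, so they are given by a bounded varying point $p$ of a finite dimensional space.

Identify $\C[x]/\chi_p(\lambda,x)$ with $\C^r$ by the basis $1,x,\dots,x^{r-1}$. Multiplication by $e^x$ is an invertible matrix $M_p(\lambda)$, holomorphic in $p$ and $\lambda\in\C^\times$. It is the transition matrix of a holomorphic family of vector bundles $\mathcal L_p$ on $\mathbb P^1$. A section of $\mathcal L_p(m\infty)$ is an entire map $f\colon\C\to\C^r$ such that $M_pf$ has a pole of order at most $m$ at infinity.

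Let $p_0=\lim p$. As $\mathcal L_{p_0}$ is a sum of line bundles, its sections with a pole at infinity are dense among the holomorphic sections on $|\lambda|\le R$. So for large $m$ the bundle $\mathcal L_{p_0}(m\infty)$ has $H^1=0$ and has a section which is close to $1\in\C[x]/\chi_{p_0}$ on $\A_R$. By cohomology and base change this section extends to sections $f_p$, holomorphic in $p$ near $p_0$. For $\lambda\in\A_R$ the element $f_p(\lambda)$ is a unit of $\C[x]/\chi_p$, and the coefficients of its inverse are holomorphic in $p$. Substituting $B$ for $x$, we see that $f_p(B)^{-1}$ is meromorphic. Now
\[
G_L\,f_p(B)=G_L^{-\star}\,e^Bf_p(B)=G_L^{-\star}\,(M_pf_p)(B).
\]
The left side extends to $|\lambda|<R$ with a pole of order less than $r$ at zero. The right side extends to $|\lambda|>R^{-1}$ with a pole of order less than $m+r$ at infinity. So both are a Laurent polynomial of bounded degree, which is a meromorphic element of $\Lambda$. Hence $G_L$ is meromorphic.

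\medskip

{\it Case 2: $L\alpha_r\to\infty$.} The statement is invariant under $(N,t)\mapsto(N/c,ct)$ for $c>0$. So we may assume that $\alpha_r=\frac12$ and $L\to\infty$. Descend the harmonic bundle to the quotient of the strip by $2\pi i\Z$. The monodromy of $\nabla_1$ is $e^{-2\pi iN(1)}$. Its eigenvalues converge to those of a unitary matrix $T^{-1}$ which has both $1$ and $-1$ as eigenvalues. All eigenspaces of $T$ have dimension less than $r$. By induction and Section~\ref{sec:cyl}, Proposition~\ref{prop:cyl} holds for this $T$.

By~\eqref{eq:decay}, for large fixed $t_0$ the part of the cylinder between $t_0$ and $L-t_0$ is $\epsilon$-small of type $T$. For $t=t_0$ and $t=L-t_0$ both $\vartheta_t$ and the eigenvalues of $N_t$ are bounded, so $n_t$ and $N_t$ are bounded. Along these two lines the flat frames in~\eqref{eq:frame} are $e^{-i\phi N_t(1)}k$ with $k$ unitary. Hence $\Omega$ is an analytic function of the bounded finite dimensional parameters $N_t$ and $k$. By Proposition~\ref{prop:cyl}(2) the parallel transport from $t_0$ to $L-t_0$ is meromorphic.

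The transports along $[0,t_0]$ and $[L-t_0,L]$ are meromorphic by the argument of Case~1, applied with length $t_0$ to $(N,G_t)$ and to $(N_{L-t_0},G_{L-t_0+t}G_{L-t_0}^{-1})$. So the product $F(L)$ of the three transports is meromorphic.
\end{proof}

\end{document}
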